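\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rv}{\rho_{vac}}
\newcommand{\Geff}{G_{\rm eff}}

\begin{document}

\title{ADJUSTMENT OF VACUUM ENERGY\\ AND THE SPEED OF SOUND}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The possibility that one scalar field compensates vacuum energy during the
radiation or matter stage is examined. It is proved that adjustment cannot
persist while the Hubble parameter responds positively to a sudden addition
of energy. The proof assumes no symmetry of the scalar action and works on a
finite stretch of cosmic history. In Horndeski theories this response is tied
to the sound speed $c_s$ of the scalar. If the Planck mass is constant and
gravitational waves are luminal, lasting adjustment requires
$\sup c_s^2(\Geff/G_T-1)\ge 1/3$, where $\Geff$ governs structure formation and
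$G_T$ governs gravitational waves. The field is therefore either superluminal
or makes gravity stronger by a third on linear, unscreened scales. An explicit
model shows that the constant is optimal.
\end{abstract}

\section{Introduction \label{s-intro}}

Particle physics supplies the vacuum with a huge energy density. Yet for most
of its history the universe has expanded as if it contained only radiation and
dust. Dynamical adjustment tries to reconcile these facts with a field which
reacts to vacuum energy and cancels it. The lectures~\cite{lectures} favor this
solution and report that no realistic version had been found. Many models have
been built since.
\vspace{0.3cm}\\
It is natural to ask four things of such a model:\\
1. The radiation and matter stages need no tuning of vacuum energy.\\
2. There are no ghosts or gradient instabilities.\\
3. Cosmological perturbations feel nearly the usual gravity.\\
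4. No signal is faster than light.
\vspace{0.3cm}\\
We show that these demands are incompatible in Horndeski theories with constant
Planck mass and luminal gravitational waves, and we find by how much. There are
three results:\\
I. In any theory with one homogeneous compensating field, adjustment fails
while a certain response coefficient $\kappa$ stays above a positive
constant.\\
II. In Horndeski theories $\kappa$ is fixed by the sound speed and the kinetic
mixing of the scalar with the metric. For constant Planck mass and luminal
gravitational waves, lasting adjustment then requires
\be
\sup\; c_s^2\left(\frac{\Geff}{G_T}-1\right)\ \ge\ \frac13 ,
\label{main}
\ee
the supremum being taken over time.\\
III. The constant $1/3$ cannot be increased.
\vspace{0.3cm}

Earlier work and the definition of adjustment are given in sec.~\ref{s-problem}.
Result I is proved in sec.~\ref{s-obstr}, result II in sec.~\ref{s-sound}, and
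result III in sec.~\ref{s-model}. Section~\ref{s-concl} lists what remains open.

\section{Problem of adjustment \label{s-problem}}

\subsection{History \label{ss-hist}}

The main steps relevant here are the following.\\
1. The first model~\cite{dolgov82} used a scalar coupled to curvature and paid
with a gravitational constant falling as $1/t^2$. More general couplings are
studied in refs.~\cite{arbuzova}, which leave the matter stage to future work.\\
2. Weinberg~\cite{weinberg} excluded adjustment by fields which settle to
constant values. Time dependent fields escape his argument. This is used in the
Fab Four~\cite{fab4}, in well-tempered models~\cite{tempered}, and in
ref.~\cite{khan}.\\
3. Dvali, Hofmann and Khoury~\cite{dhk} connected the filtering of vacuum energy
with extra graviton polarizations and the force they carry.\\
4. The closest result is that of Niedermann and Padilla~\cite{np}. They used a
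positive spectral representation of the exchange amplitude in Minkowski and de
Sitter space. In flat space they found that self-tuning needs a massless scalar
of gravitational strength, which amounts to the factor $4/3$ in Newton's law.
They assume Lorentz invariant propagators, and they name nonlinear screening
as a way out.

The idea that cancellation of vacuum energy implies a fifth force is thus due
to refs.~\cite{dhk,np}. A rolling scalar, however, selects a rest frame and may
have any sound speed, and it may be screened in the solar system. We work
directly on the expanding background, allow any sound speed, and find the force
on linear cosmological scales, where nonlinear screening does not act. To our
knowledge neither result I nor the bound (\ref{main}) has been published.

\subsection{Homogeneous equations \label{ss-hom}}

The universe is taken to be spatially flat, with scale factor $a$ and lapse $N$.
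Matter is minimally coupled. Its energy density $\rho(a)$ includes $\rv$, and
its enthalpy $h=\rho+p=-\frac13\, d\rho/d\ln a$ does not. The homogeneous action
is
\be
S=\int dt\, N a^3\left[\ell\Big(\phi,\frac{\dot\phi}{N},\frac{\dot a}{Na}\Big)
-\rho(a)\right],
\label{action}
\ee
where $\ell(\phi,\dot\phi,H)$ is any smooth function. The Einstein action
contributes $-3M^2H^2$, with $M$ the reduced Planck mass. Every Horndeski
theory~\cite{horndeski} takes this form after integration by parts~\cite{fab4}.
We require only that the equations can be solved for $\ddot\phi$ and $\dot H$:
\be
\Delta\equiv \ell_{\dot\phi\dot\phi}\,\ell_{HH}-\ell_{\dot\phi H}^2\ne0 .
\label{nondeg}
\ee

Let us use $x=\ln a$ as time and denote $d/dx$ by a prime. The lapse is then
$n=1/H$. With $L=a^3 n\,\ell(\phi,\phi'/n,1/n)$ the equations of motion are
\be
\pi_\phi=\frac{\partial L}{\partial\phi'},\qquad
\pi_\phi'=\frac{\partial L}{\partial\phi},\qquad
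a^3\rho=\frac{\partial L}{\partial n}.
\label{eom}
\ee
The equation for $a$ follows from these by reparametrization invariance. The
first and last equations read
\be
\pi_\phi=a^3\ell_{\dot\phi},\qquad \rho=\ell-\dot\phi\,\ell_{\dot\phi}-H\ell_H .
\label{constraint}
\ee
Their Jacobian with respect to $(\dot\phi,H)$ is $-a^3H\Delta$. So they locally
determine $\dot\phi$ and $H$ in terms of $\phi$, $\pi_\phi$, $\rho$ and $a$.

Consider a solution with $H>0$, $\dot H<0$ and $h>0$. Define the cosmological
gravitational coupling $G_c>0$ by
\be
\dot H=-4\pi G_c\, h .
\label{Gc}
\ee
It is constant if the Friedmann law holds, but we do not assume this.

We linearize around this solution at fixed $a$. A perturbation $A$ consists of a
prescribed change of density $\rho_A(x)$, the changes $\xi_A=(\phi_A,\pi_A)$ of
the field and its momentum, and a change of the expansion rate. We write the
last as $\delta H^2=\frac{8\pi}{3}G_c\,u_A$. Equations (\ref{constraint}) give
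\be
u_A=\kappa\,\rho_A+f\cdot\xi_A,\qquad
\kappa=-\frac{3\,\ell_{\dot\phi\dot\phi}}{4\pi G_c\,\Delta},
\label{kappa}
\ee
where $f(x)$ is a linear form whose value will not be needed. The coefficient
$\kappa(x)$ is the response of $H^2$ to added energy before the field and its
momentum have had time to change. In the standard cosmology $\kappa=1$.

\subsection{Definition of adjustment \label{ss-def}}

Change $\rv$ by a small amount, keeping $\phi$ and $\pi_\phi$ fixed at some
moment $x_*$. At later times
\be
\delta H^2(x)=\frac{8\pi}{3}G_c\,\theta(x,x_*)\,\delta\rv .
\ee
Thus $\theta$ is the fraction of the change which still gravitates. In general
relativity $\theta=1$. We consider the condition
\be
|\theta(x,x_*)|\le C\,\frac{h(x)}{h(x_*)}\,e^{\nu(x-x_*)}
\label{adjust}
\ee
for all $x_*\le x$ in a given interval, with constants $C\ge1$ and $\nu\ge0$.

We say that vacuum energy is {\it adjusted} if (\ref{adjust}) holds with
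$\nu=0$. The remnant then dilutes at least as fast as matter. The constant $C$
measures the sensitivity of the stage to $\rv$, so it should not be large or
grow with the length of the stage. This demand is mild, since it concerns only
small changes of $\rv$ and one choice of initial data.

The background enters through two rates. Let $y(x)$ be a positive primitive of
$a^3n'$, and put
\be
s=-h'/h,\qquad b=y'/y .
\ee
We assume that there are constants such that
\be
s\ge s_0>0,\qquad b\ge b_0>s_0,\qquad b-s\le\gamma,\qquad \gamma\ge b_0-s_0 .
\label{rates}
\ee
For a stage with $H^2\propto h\propto a^{-3(1+w)}$ and $|w|<1$ one may take
\be
s=s_0=3(1+w),\qquad b=b_0=\tfrac32(3+w),\qquad \gamma=\tfrac32(1-w).
\label{power}
\ee
For a Friedmann mixture of radiation and dust with
$\zeta=\rho_{dust}/\rho_{rad}$ one finds
\[
s=3+\frac{4}{4+3\zeta},\qquad
\frac{y''}{y'}=\frac92+\frac{3}{2(1+\zeta)}-\frac{4}{4+3\zeta}
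\in\Big[\frac92,\,5\Big].
\]
Choosing $y=0$ at $a=0$, we may use $s_0=3$, $b_0=9/2$, $\gamma=2$ through both
stages.

\section{Obstruction to adjustment \label{s-obstr}}

\noindent
{\bf Statement 1.} {\it Suppose that (\ref{nondeg}) and (\ref{rates}) hold on an
interval of $x$, and that $\kappa\ge\kappa_0$ there, with $0<\kappa_0\le1$. Let
$\lambda$ be the positive root of
\be
\lambda(\lambda+\gamma)=\kappa_0\,s_0\,b_0 .
\label{lambda}
\ee
If (\ref{adjust}) holds on this interval with $\nu<\lambda$, then its length is
at most $L_0=A_0(1+\ln C)$. The constant $A_0$ depends only on $\kappa_0$,
$\nu$, $s_0$, $b_0$ and $\gamma$, and not on the function $\ell$.}
\vspace{0.2cm}

The proof compares two changes of $\rv$ made at different times. If the first
one has been absorbed, the second one cannot be.

\subsection{Two identities \label{ss-ident}}

For two perturbations define $W_{AB}=\phi_A\pi_B-\phi_B\pi_A$. By (\ref{eom})
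and the symmetry of the second derivatives of $L$, the expression
\[
\phi_A\pi_B'+\phi_A'\pi_B+a^3n_A\rho_B
\]
is symmetric in $A$ and $B$. Here $n_A$ is the change of $n$. Equation
(\ref{Gc}) gives $n'=4\pi G_ch/H^3$, hence $n_A=-n'u_A/(3h)$. Therefore
\be
W_{AB}'=\frac{y'}{3h}\,(u_A\rho_B-u_B\rho_A).
\label{recip}
\ee
The second identity holds for any three vectors in a plane:
\be
W_{AB}\,\xi_Y=W_{YB}\,\xi_A-W_{YA}\,\xi_B .
\label{plane}
\ee
This is the only step which uses the fact that there is one field.

\subsection{Equations for the remnant \label{ss-remnant}}

Let the interval begin at $x_1$. We use three perturbations.\\
1. Perturbation ``1'' is the shift $x\to x-\epsilon$ of the background. It
solves the equations in every theory, being a rescaling of the spatial
coordinates. For it $\rho_1=-\rho'=3h$ and, by (\ref{Gc}), $u_1=3h$.\\
2. Perturbation ``0'' is a unit change of $\rv$ with $\xi_0(x_1)=0$. For it
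$\rho_0=1$ and $u_0=\theta(x,x_1)\equiv\theta_0$.\\
3. Perturbation $Y$ is a unit change of $\rv$ made at a later moment $x_*$,
minus perturbation ``0''. For it $\rho_Y=0$, $u_Y=\theta(x,x_*)-\theta_0$ and
$\xi_Y(x_*)=-\xi_0(x_*)$.

Put $W=W_{10}$, $P=W_{Y0}$ and $Q=W_{Y1}$. Equation (\ref{recip}) gives
\be
W'=y'(1-\theta_0),\qquad P'=\frac{y'u_Y}{3h},\qquad Q'=y'u_Y ,
\label{WPQ}
\ee
with $W(x_1)=0$, $P(x_*)=0$ and $Q(x_*)=W(x_*)$. Now apply the form $f$ to
(\ref{plane}) with $A=1$, $B=0$, and use (\ref{kappa}):
\begin{align}
Wu_Y&=3hP\,(1-\kappa)+Q\,(\kappa-\theta_0)\nonumber\\
&=3hP\,(1-\theta_0)+(Q-3hP)(\kappa-\theta_0).
\label{closure}
\end{align}
The unknown function $\ell$ now enters only through $\kappa$ and $\theta_0$.

Where $W\ne0$, introduce
\be
\omega=\frac{W}{y},\qquad U=\frac{3P}{W},\qquad V=\frac{Q-3hP}{hy}.
\ee
From (\ref{WPQ}) we have $(Q-3hP)'=3shP$. Together with (\ref{closure}) this
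yields the exact equations
\begin{align}
\omega'&=b\,(1-\theta_0-\omega), \label{omega}\\
U'&=\frac{b\,(\kappa-\theta_0)}{\omega^2}\,V,\qquad
V'=s\,\omega\,U-(b-s)\,V, \label{UV}\\
u_Y&=h\left[(1-\theta_0)\,U+\frac{\kappa-\theta_0}{\omega}\,V\right].
\label{uY}
\end{align}
The initial conditions are $\omega(x_1)=0$, $U(x_*)=0$ and
$V(x_*)=\omega(x_*)/h(x_*)$.

\subsection{Growth of the remnant \label{ss-growth}}

Since $\kappa_0\le1$ and $b_0\le s_0+\gamma$, eq.~(\ref{lambda}) gives
$\lambda\le s_0$. Hence $r=s_0-\nu$ lies in $(0,s_0]$. Condition (\ref{adjust})
gives $|\theta_0|\le Ce^{-r(x-x_1)}$. It follows from (\ref{omega}) that
\be
|\omega-1|\le C_1e^{-r(x-x_1)},\qquad C_1=\frac{C\,b_0}{b_0-s_0}.
\ee
Indeed, the right side $\psi$ obeys $\psi'\ge b(|\theta_0|-\psi)$ and
$\psi(x_1)\ge1$.

For $0<\eta<\kappa_0$ define
\be
k_1=\frac{b_0(\kappa_0-\eta)}{(1+\eta)^2},\qquad k_2=s_0(1-\eta),\qquad
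\lambda_\eta(\lambda_\eta+\gamma)=k_1k_2,\quad \lambda_\eta>0 .
\ee
As $\eta\to0$ we have $\lambda_\eta\to\lambda$, so we can fix $\eta$ with
$\lambda_\eta>\nu$. Choose
\[
x_*=x_1+\frac1r\ln\frac{C_1}{\eta}.
\]
If the interval ends before $x_*$, there is nothing to prove. For $x\ge x_*$ we
have $|\theta_0|\le\eta$ and $|\omega-1|\le\eta$.

Both off-diagonal coefficients in (\ref{UV}) are then positive. So $U$ and $V$
stay non-negative, and
\[
U'\ge k_1V,\qquad V'\ge k_2U-\gamma V .
\]
By the usual comparison argument, $U$ and $V$ are at least as large as the
solution of the corresponding equalities with the same initial data. With
$d=x-x_*$ this gives
\[
V(x)\ge V(x_*)\,
\frac{\lambda_\eta e^{\lambda_\eta d}
+(\lambda_\eta+\gamma)e^{-(\lambda_\eta+\gamma)d}}{2\lambda_\eta+\gamma}.
\]
Substituting into (\ref{uY}) and dropping non-negative terms, we find
\be
u_Y\ge c\,\frac{h(x)}{h(x_*)}\,e^{\lambda_\eta d},\qquad
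c=(\kappa_0-\eta)\,\frac{1-\eta}{1+\eta}\,
\frac{\lambda_\eta}{2\lambda_\eta+\gamma}.
\label{lower}
\ee

On the other hand, apply (\ref{adjust}) to both terms of
$u_Y=\theta(x,x_*)-\theta_0$. Our choice of $x_*$ ensures that
$C\,[h(x_*)/h(x_1)]\,e^{\nu(x_*-x_1)}\le\eta<1$. Therefore
\be
|u_Y|\le(C+1)\,\frac{h(x)}{h(x_*)}\,e^{\nu d}.
\label{upper}
\ee
The bounds (\ref{lower}) and (\ref{upper}) are compatible only if
\be
x-x_1\le\frac{1}{s_0-\nu}\ln\frac{C\,b_0}{\eta\,(b_0-s_0)}
+\frac{1}{\lambda_\eta-\nu}\ln\frac{C+1}{c}.
\label{L0}
\ee
The right side is at most $A_0(1+\ln C)$. This proves Statement~1.

Setting $\nu=0$, we see that adjustment over a stage of unlimited length
requires $\inf\kappa\le0$. In other words, a sudden addition of energy must
leave $H$ practically unchanged or lower it.

\section{Speed of sound and fifth force \label{s-sound}}

\subsection{Perturbations in Horndeski theory \label{ss-horn}}

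We use the following known results, in the conventions of ref.~\cite{glmv},
eqs.~(2.3), (2.12), (2.14) and (3.10)--(3.12), with all matter minimally coupled
(see also ref.~\cite{bs}). Assume $\dot\phi\ne0$. In the gauge $\phi=\phi(t)$
the quadratic Lagrangian is
\be
\frac{a^3M^2}{2}\Big[\delta K^i_j\delta K^j_i-\delta K^2
+\alpha_KH^2\delta N^2+4\alpha_BH\,\delta K\,\delta N+\dots\Big],
\label{eft}
\ee
where $K^i_j$ is the extrinsic curvature and the dots are terms with the spatial
curvature. Gravitational waves have the coupling $G_T=1/(8\pi M^2)$ and the
squared speed $1+\alpha_T$. The running of $M$ is $\alpha_M=d\ln M^2/dx$. The
absence of ghosts and of a scalar gradient instability means
\be
M^2>0,\qquad \alpha\equiv\alpha_K+6\alpha_B^2>0,\qquad c_s^2>0 .
\label{healthy}
\ee

For wave numbers $k\gg aH/c_s$ inside the horizon, dust sources the Newtonian
potential with the coupling $\Geff$ and the curvature potential with the
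coupling $G_\Psi$:
\be
\Geff=G_T(1+\alpha_T+\beta_\xi^2),\qquad G_\Psi=G_T(1+\beta_B\beta_\xi),
\label{Geff}
\ee
\be
\beta_B=\frac{\sqrt2\,\alpha_B}{c_s\sqrt\alpha},\qquad
\beta_\xi=\frac{\sqrt2\,[\alpha_B(1+\alpha_T)+\alpha_T-\alpha_M]}{c_s\sqrt\alpha}.
\label{beta}
\ee

\subsection{The bound \label{ss-bound}}

\noindent
{\bf Statement 2.} {\it Consider a solution of a Horndeski theory which obeys
(\ref{rates}) and (\ref{healthy}), with $G_T/G_c\ge g>0$. Suppose that vacuum
energy is adjusted with constant $C$. Let $0<\varepsilon<1/3$, and let $L_0$ be
as in Statement~1 with $\nu=0$ and $\kappa_0=\min(1,3g\varepsilon)$. Then every
interval longer than $L_0$ contains a moment at which}
\be
c_s^2\beta_B^2>\frac13-\varepsilon .
\label{bound}
\ee

The reason is that the same coefficients control short waves and the homogeneous
response. For a homogeneous perturbation $\delta K^i_j=\delta H\,\delta^i_j$,
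and the relative change of the proper time derivative of $\phi$ is $-\delta N$.
The terms of (\ref{action}) quadratic in $\delta H$ and $\delta N$ are
\[
\frac{a^3}{2}\Big[\ell_{HH}\,\delta H^2
-2\dot\phi\,\ell_{\dot\phi H}\,\delta H\,\delta N
+\dot\phi^2\ell_{\dot\phi\dot\phi}\,\delta N^2\Big].
\]
Comparison with (\ref{eft}) gives
\be
\ell_{HH}=-6M^2,\qquad \dot\phi\,\ell_{\dot\phi H}=-6M^2H\alpha_B,\qquad
\dot\phi^2\ell_{\dot\phi\dot\phi}=M^2H^2\alpha_K .
\label{hessian}
\ee
Hence $\dot\phi^2\Delta=-6M^4H^2\alpha$, and (\ref{nondeg}) holds. From
(\ref{kappa}) and (\ref{beta}) we obtain
\be
\kappa=\frac{G_T}{G_c}\,\frac{\alpha_K}{\alpha}
=\frac{G_T}{G_c}\left(1-3c_s^2\beta_B^2\right).
\label{link}
\ee
If (\ref{bound}) failed throughout an interval, we would have
$\kappa\ge3g\varepsilon$ there. Statement~1 then limits its length to $L_0$.
This proves Statement~2.

There are two important classes in which $\alpha_T=0$ and
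$\beta_\xi^2=\beta_B^2$:\\
a) Theories with constant Planck mass and luminal gravitational waves,
$\alpha_M=\alpha_T=0$. They include all models of kinetic gravity
braiding~\cite{kgb}.\\
b) Theories with the Lagrangian $F(\phi)R/2+{\cal K}(\phi,(\partial\phi)^2)$, for
which $\alpha_M=2\alpha_B$. They include the models of
refs.~\cite{dolgov82,arbuzova}.\\
In both classes $\beta_B^2=\Geff/G_T-1$. For a stage of unlimited length
$\varepsilon$ is arbitrary, and (\ref{main}) follows. In particular,
\be
c_s\le1\quad\Longrightarrow\quad \sup\frac{\Geff}{G_T}\ge\frac43 .
\label{four-thirds}
\ee
If $c_s$ and $\Geff/G_T$ are constant, as on a scaling solution, the bounds hold
at all times.

Slower relaxation is limited as well. Take an unlimited stage (\ref{power})
with constant $G_c/G_T$, and suppose that $|\theta|\le C(a_*/a)^r$ with
$0<r\le s$. This is (\ref{adjust}) with $\nu=s-r$. Statement~1 gives
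$\inf\kappa\le\nu(\nu+\gamma)/(sb)$, that is,
\be
\sup c_s^2\beta_B^2\ge\frac13\left[1-\frac{G_c}{G_T}
\Big(1-\frac rs\Big)\Big(1-\frac rb\Big)\right].
\label{rate}
\ee
For dust and $G_c=G_T$ the right side equals $r(15-2r)/81$.

\subsection{Consequences \label{ss-conseq}}

Consider a matter stage, $H^2\propto a^{-3}$, in a theory of class a) or b).\\
1. Suppose that $G_c=G_T$, $c_s\le1$ and $\Geff\le1.03\,G_T$. Equation
(\ref{rate}) gives $r<0.17$, whereas adjustment needs $r=3$. To adjust with the
same $\Geff$, the sound speed has to reach $3.3$ times the speed of light.\\
2. The finite length of the real matter stage, about six e-folds, does not
remove the conflict. With the same numbers $\kappa_0=0.91$. The choice
$\eta=0.05$ gives $\lambda_\eta>2.5$ and $c>0.29$. By (\ref{L0}), adjustment
lasts less than $3.6$ e-folds for $C=10$ and less than $5.3$ for $C=100$.\\
3. Suppose instead that the couplings are constant and $\Geff\ge\frac43G_T$.
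Density perturbations grow as $a^j$, with
$j=\frac14(\sqrt{1+24\,\Geff/G_c}-1)$. If $G_c=G_T$, then $j>1.18$, and six
e-folds give about three times the standard amplitude or more. If the growth is
standard, then $G_c\ge\frac43G_T$. For constant $M$ and a scalar screened in the
solar system, $G_T$ is the laboratory constant. For comparison, a fit of cosmological data with
Einstein gravity and a free $G$ reproduces the laboratory value at the level of
2\%~\cite{lamine}. This comparison is only indicative, since we have not fitted
the modified theories to data.

Statement~1 also explains features of known models. For a canonical scalar
coupled to curvature, (\ref{link}) becomes
$\kappa=(G_T/G_c)/(1+3F_\phi^2/2F)>0$. Lasting adjustment thus needs either
$G_T/G_c$ or $F/F_\phi^2$ to become arbitrarily small. The first option is the
weakening of gravity found in ref.~\cite{dolgov82}. The second gives
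$\Geff\to\frac43G_T$. In the slow-roll matter stage of ref.~\cite{khan} one has
$\kappa\approx1$, and vacuum energy is cancelled there by the initial value of
the field. Statement~1 shows that no long stage with $\kappa\approx1$ can do
without such a choice.

\section{A model at the boundary \label{s-model}}

The constant $1/3$ is optimal already in class a). With the signature $(-+++)$
and $X=-\partial_\mu\phi\,\partial^\mu\phi>0$, take
\be
{\cal L}=\frac{M^2}{2}R-\phi-c_1X^{1/3}+\frac{c_2}{2}X^{-1/3}\,\Box\phi .
\label{model}
\ee
The linear potential, which lets a shift of $\phi$ absorb $\rv$, is borrowed
from refs.~\cite{tempered,khan}. For $\dot\phi>0$ the homogeneous Lagrangian is
\[
\ell=-3M^2H^2-\phi-c_1\dot\phi^{2/3}+3c_2H\dot\phi^{1/3}.
\]
Choose constants $\alpha_K>2\alpha_B$ with $1+\alpha_K+\alpha_B>0$ and
$\alpha>0$. Define $q$, $c_1$ and $c_2$ by
\[
q^3=\tfrac{27}{2}M^2(\alpha_K-2\alpha_B),\qquad
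c_1q^2=\tfrac92M^2(\alpha_K-4\alpha_B),\qquad c_2q=-6M^2\alpha_B .
\]
For every $\rv$ there is a matter dominated solution
\be
H=\frac{2}{3t},\qquad \phi=-\rv-\frac{q^3H^2}{3},\qquad
\rho_{dust}=3M^2H^2(1+\alpha_K+\alpha_B).
\label{solution}
\ee
Indeed, $\dot\phi=q^3H^3$ gives $\ell_{\dot\phi}=-t/3$, which solves the field
equation $d(a^3\ell_{\dot\phi})/dt=-a^3$. The second equation in
(\ref{constraint}) then gives $\rho_{dust}$. Equations (\ref{hessian}) return
the chosen $\alpha_K$ and $\alpha_B$. Thus $G_T/G_c=1+\alpha_K+\alpha_B$ and
$\kappa$ is constant. For $\alpha_M=\alpha_T=0$ and dust, eq.~(2.14) of
ref.~\cite{glmv} reads
\[
\alpha c_s^2=-2(1+\alpha_B)\Big(\frac{\dot H}{H^2}+\alpha_B\Big)
-\frac{2\dot\alpha_B}{H}-\frac{\rho_{dust}}{M^2H^2}.
\]
On the solution (\ref{solution}) it gives
\be
c_s^2=\frac{-2\alpha_B(1+\alpha_B)-3\alpha_K}{\alpha_K+6\alpha_B^2}.
\label{cs}
\ee

To find $\theta$, repeat sec.~\ref{ss-remnant} with perturbation ``0'' replaced
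by the exact shift $\phi_0=-1$, $\pi_0=0$, for which $\theta_0=0$. Then
$W=\pi_1=3\pi_\phi-\pi_\phi'=a^3t/2=y$, so $\omega=1$. Equations (\ref{UV}) and
(\ref{uY}) become
\be
U'=\tfrac92\kappa V,\qquad V'=3U-\tfrac32V,\qquad \theta=h\,(U+\kappa V),
\ee
with $U(x_*)=0$ and $V(x_*)=1/h(x_*)$. The exponents obey
\[
\lambda\Big(\lambda+\frac32\Big)=\frac{27}{2}\,\kappa .
\]
For $0<\kappa\le1$ this is (\ref{lambda}), so the exponent in Statement~1 is
exact. For $\alpha_K<0$ we have $\kappa<0$, and both exponents have negative real
parts. The solution is then an attractor, and vacuum energy is adjusted for all
time with a finite $C$.

Finally, let $\alpha_K\to0^-$ with $-1<\alpha_B<0$. Conditions (\ref{healthy})
hold near this limit, and
\be
c_s^2\to-\frac{1+\alpha_B}{3\alpha_B},\qquad
c_s^2\left(\frac{\Geff}{G_T}-1\right)\to\frac13 .
\ee
So (\ref{main}) is approached for every value of $c_s$. On the curve
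$\alpha_K=-\frac12\alpha_B(1+4\alpha_B)$ one has exactly $c_s=1$. As $\alpha_B$
rises to $-1/4$ along this curve, $\alpha_K\to0^-$ and
$\Geff/G_T\to4/3$. Thus (\ref{four-thirds}) is optimal too. The model serves
only to show this and is not offered as a realistic cosmology.

\section{Conclusion \label{s-concl}}

A single field can keep adjusting vacuum energy in a Friedmann stage only if it
removes or reverses the instantaneous response of the expansion rate to energy.
In Horndeski theories this is done by kinetic mixing with the metric. When the
Planck mass is constant and gravitational waves are luminal, the same mixing
adds at least $1/(3c_s^2)$ to the relative strength of gravity between density
perturbations. The obstruction found in ref.~\cite{np} for maximally symmetric
spaces therefore has a sharp counterpart in the expanding universe, which
screening does not remove.

The following possibilities are not excluded by our argument:\\
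1. A superluminal scalar. This need not produce causal paradoxes~\cite{bmv}, but
it is an obstacle to a standard Lorentz invariant completion~\cite{adams}.\\
2. A running Planck mass or $\alpha_T\ne0$, arranged so that
$\beta_\xi\approx0$. The bound (\ref{bound}) still holds, but dust does not feel
the scalar. A vanishing $G_T/G_c$ also escapes Statement~2.\\
3. Several homogeneous degrees of freedom, as with the curvature dependent
kinetic terms~\cite{mr} discussed in ref.~\cite{lectures}. Direct couplings to
matter and global constraints~\cite{kmp} are also outside (\ref{action}). For
theories of the form (\ref{action}) beyond the Horndeski class, only Statement~1
applies.\\
4. A mechanism which acts only in short bursts, or only before the observed
epochs. Statement~2 gives one moment in each long enough interval of adjustment.
We have not proved a bound on the time average.

Any realistic version of dynamical adjustment has to use one of these
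possibilities or accept a large departure from Einstein gravity on cosmological
scales.

\end{document}
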